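\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{1.5mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathtt{ERR}}
\newcommand{\gap}{\mathtt{gap}}
\newcommand{\Uout}{U_{\mathtt{out}}}
\newcommand{\EN}{\mathcal{E}_N}

\title{Incentivized Participation in Randomized Trials:\\ A Short Proof via Hidden Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized trial that relies on voluntary participation cannot always randomize uniformly. Li and Slivkins determined the statistical cost of this constraint: with $T$ agents, the optimal worst-case mean squared error is of order $B/T$, where $B$ is a single-round benchmark. We give a short proof of their upper and lower bounds. For the lower bound, an adversary splits the agents into groups of about $B/2$ and lets one coin decide the outcomes of each group. Half of the coins are never seen, on average, and their variance is the bound. The argument uses no information theory and needs only $T\ge B$ in place of $T=\Omega(B^2)$. For the upper bound, one application of Markov's inequality supplies all the concentration. The same tools treat homogeneous agents, heterogeneous agents, and estimated type frequencies.

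\xhdr{Keywords:} randomized controlled trials, participation incentives, minimax estimation, incentivized exploration
\end{abstract}

\section{Introduction}

A randomized controlled trial (RCT) estimates the effects of treatments, or \emph{arms}, by assigning them at random. Precision calls for giving every arm a sizable probability. A prospective participant, or \emph{agent}, would rather receive the best arm, and may stay away if the trial looks worse than her outside option.

\citet{LS} showed how to reconcile these interests without payments. The trial gathers data in a warm-up stage and keeps it private. In the main stage it favors the arm that looks best, just enough to attract the agents. The designer must keep the trial \emph{Bayesian individually rational} (BIR) and make truthful reporting of preferences \emph{Bayesian incentive compatible} (BIC). Subject to this, she minimizes the estimation error $\err$ under adversarial outcomes.

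\xhdr{Our scope.}
We reprove the main theorem of that paper. Its benchmark $B$ is defined so that $1/B$ is the largest probability that a BIR and BIC policy can guarantee to every arm, if the policy knows the state of the world.

\begin{maintheorem}[\citealp{LS}]
Let the main stage consist of $M\ge T/2$ of the $T$ rounds.
\begin{itemize}
\item[(i)] Assume non-degeneracy, and a sufficient amount of warm-up data that does not depend on $T$. Then a two-stage mechanism is BIR and BIC on the main stage and has $\err\le 2B/M$ against every adversary.
\item[(ii)] Let a BIR and BIC mechanism be non-data-adaptive over a constant fraction of consecutive rounds of the main stage. If $T$ is large enough, then $\err=\Omega(B/T)$ against some adversary.
\end{itemize}
\end{maintheorem}

\xhdr{Our results.}
Theorems~\ref{thm:homo} and~\ref{thm:hetero} prove part (i) for the original mechanisms, with homogeneous and heterogeneous agents respectively. Theorem~\ref{thm:LB} proves part (ii) for both cases at once, with an explicit constant, for all $T\ge B$. We also recover the extension to estimated type frequencies. Two secondary statements of \citet{LS} need a correction: a constant in the explicit warm-up size, and the scope of the lower bound for type frequencies. Remarks~\ref{rem:size} and~\ref{rem:scope} give the corrections and the examples that force them.

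\xhdr{Significance.}
The main simplification is in part (ii). The original proof rests on a separate statistical lemma (its Appendix~D). That lemma tunes a perturbation for every round, bounds a KL divergence, applies Pinsker's and Hoeffding's inequalities, and treats two cases by different methods. The rounds are then split by sampling probability and recombined through the harmonic-arithmetic mean inequality.

All of this can be replaced by the following observation. Some arm is given to at most a $1/B$ fraction of the agents. A group of $B/2$ agents therefore avoids this arm entirely with probability at least $1/2$. If each group shares a fair coin as its outcome for this arm, about $T/B$ coins stay hidden, and each has weight about $B/T$ in the quantity to be estimated. Their total variance is of order $(T/B)(B/T)^2=B/T$.

In part (i), the laborious step is the analysis of the maximum likelihood estimate (Appendix~B of the original). It passes to a random subsequence of rounds, applies Azuma's inequality, and takes a union bound over sample sizes. We use Markov's inequality for a single product instead. The only inequality we import for the main theorem, beyond the elementary ones, is Hoeffding's lemma, which gives the explicit constants.

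\xhdr{Map of the paper.}
Section~\ref{sec:model} recalls the model. Sections~\ref{sec:homo} and~\ref{sec:hetero} prove the main theorem. Section~\ref{sec:freq} treats type frequencies.

\section{Related work}

\xhdr{Incentivized participation and exploration.}
The model, benchmarks and mechanisms are due to \citet{LS}, and we know of no other proof of their theorem. We keep several of their short steps: averaging a mechanism into a single-round policy, mimicking the agents' beliefs in the early rounds, the accounting of incentive margins, and the comparison of benchmarks in Theorem~\ref{thm:freqUB}. Incentivizing exploration through private information goes back to \citet{KMP}. \citet{MSS} hide exploration inside posterior-optimal recommendations, an idea we use in Remark~\ref{rem:free}. Their mechanisms can also collect the warm-up data, which the main theorem takes as given.

\xhdr{Design-based estimation.}
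\citet{AL} obtain a sharp lower bound for a finite population by giving each unit its own random sign. Their bound requires an unbiased estimator, whereas part (ii) allows any estimator. \citet{KA} and \citet{SDT} bound minimax risk by posterior variance, under two-point and beta priors respectively. \citet{KHS} use Le Cam's method with mixtures.

\xhdr{Statistics and machine learning.}
That random labels of unseen points cannot be predicted is the classical no-free-lunch argument \citep{EHKV,DGL}. Our contribution is to apply it to groups of agents whose size is set by the incentive constraints. Lemma~\ref{lm:chernoff} is the standard method of \citet{Chernoff}, in a form that permits adaptive sampling.

\section{The model: incentivized RCT}\label{sec:model}

\subsection{Bandit model}
There are $T$ rounds, $n\ge2$ arms, and a finite set $\Omega$ of at least two outcomes. A \emph{type} $\theta=(x,r)$ has a public part $x$ and a private part $r$, and ranges over a finite product set $\Theta$. A \emph{misreport} of $\theta$ is any other type with the same public part. Agents are \emph{homogeneous} if $|\Theta|=1$.

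Before round $1$, an \emph{adversary} draws a table of types $\theta_t=(x_t,r_t)$ and outcomes $\omega_{a,t}$ from an arbitrary distribution. In round $t$, the mechanism uses the history and its random bits to choose a \emph{policy} $\pi_t$, a map from types to distributions over arms. It sees $x_t$ and the agent's report of $r_t$, and evaluates $\pi_t$ at the reported type to get a distribution $p_t$. It then draws $a_t\sim p_t$ and observes $\omega_t=\omega_{a_t,t}$.

The mechanism is \emph{non-data-adaptive} over an interval $S$ of rounds if all policies $\pi_t$, $t\in S$, are chosen before $S$ begins, possibly jointly at random.

\subsection{Statistical model}
The first $T_0\le T/2$ rounds are the \emph{warm-up stage}, and the other $M=T-T_0$ are the \emph{main stage}. For a scoring function $f:\Omega\to[0,1]$ and an arm $a$, the mechanism outputs an estimate $\widehat f(a)\in[0,1]$. Its error against a given adversary, under truthful reports, is
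\[
\err=\max_{f,a}\;\E\Big[\big(\widehat f(a)-\bar f(a)\big)^2\Big],
\qquad \bar f(a)=\frac1M\sum_{t>T_0}f(\omega_{a,t}).
\]

\subsection{Economic model}
A \emph{cell} is a pair $c=(a,x)$ of an arm and a public type; write $c_t=(a_t,x_t)$. A \emph{state} $\psi$ assigns a distribution $\psi_c$ on $\Omega$ to every cell. The agents believe that a true state $\psi^*$ is drawn from a known prior with finite support $\Psi$. They also believe that types are i.i.d.\ from a known distribution, independently of $\psi^*$, and that each $\omega_{a,t}$ is a fresh draw from $\psi^*_{(a,x_t)}$. We write $\Pr_{\mathtt B}$ and $\E_{\mathtt B}$ for these beliefs, and $\Pr_\psi$ for the beliefs conditioned on $\psi^*=\psi$.

Type $\theta=(x,r)$ has a known utility $u(\omega,r)\in[0,1]$ and a known outside option $\Uout(\theta)\in[0,1]$. Let $U_\psi(a,\theta)=\E_{\omega\sim\psi_{(a,x)}}u(\omega,r)$, extended linearly to distributions over arms. Under a random policy $\pi$, the value to type $\theta$ of reporting $\theta'$ is
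\[
V_\pi(\theta,\theta')=\E_{\mathtt B}\big[U_{\psi^*}(\pi(\theta'),\theta)\big].
\]
Consider the inequalities
\[
V_\pi(\theta,\theta)\ge \Uout(\theta)+\eta,
\qquad
V_\pi(\theta,\theta)\ge V_\pi(\theta,\theta')+\eta,
\]
for all types $\theta$ and misreports $\theta'$. With $\eta=0$, the first defines \emph{BIR} and the second defines \emph{BIC}. If both hold, $\pi$ has \emph{margin} $\eta$. A mechanism is BIR or BIC on a set of rounds if each of its policies $\pi_t$ in these rounds is.

\subsection{Preliminaries}

\xhdr{Benchmark.}
A \emph{state-aware} policy has the form $\sigma(\psi^*,\cdot)$ for a fixed map $\sigma$. Write $\sigma_a(\psi,\theta)$ for the probability of arm $a$. The benchmark is
\begin{equation}\label{eq:B}
B=\inf_{\text{BIR, BIC, state-aware }\sigma}\;\;\max_{\psi\in\Psi,\,a,\,\theta}\;\frac1{\sigma_a(\psi,\theta)}\;\ge\; n\;\ge\;2 .
\end{equation}
The \emph{best-arm policy} picks an arm that maximizes $U_{\psi^*}(\cdot,\theta)$. The instance is \emph{non-degenerate} if this policy has a positive margin. Then mixing it with a little uniform sampling shows that $B<\infty$, and the infimum is attained by compactness.

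\xhdr{Inverse-propensity scoring.}
All positive results use the estimator of \citet{HT},
\[
\widehat f(a)=\frac1M\sum_{t>T_0}\mathbf 1\{a_t=a\}\,\frac{f(\omega_t)}{p_t(a)},
\]
clipped to $[0,1]$, which can only reduce the error. Given the table and the past, the $t$-th summand has mean $f(\omega_{a,t})$ and variance at most $1/p_t(a)$. The errors of the summands are thus uncorrelated, and
\begin{equation}\label{eq:IPS}
\err\le \frac1{M^2}\max_a\,\E\sum_{t>T_0}\frac1{p_t(a)} .
\end{equation}

\xhdr{Concentration.}
Hoeffding's lemma \citep{Hoeffding} states that $\E\, e^{\lambda(Z-\E Z)}\le e^{\lambda^2w^2/8}$ for all real $\lambda$, if $Z$ takes values in an interval of length $w$. Let $\EN$ be the event that every cell occurs at least $N$ times in the warm-up stage, which may be adaptive.

\begin{lemma}\label{lm:chernoff}
Fix $\psi\in\Psi$, $\rho\in(0,1]$, and functions $g_c:\Omega\to[0,\infty)$. Suppose that $\E_{\omega\sim\psi_c}g_c(\omega)$ is at most $1$ for every cell $c$, and at most $\rho$ for some cell $c_0$. Then
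\[
\Pr\nolimits_\psi\Big[\,\EN\ \text{ and }\ \textstyle\prod_{t\le T_0}g_{c_t}(\omega_t)\ge1\Big]\le\rho^N .
\]
\end{lemma}
\begin{proof}
Divide $g_{c_0}$ by $\rho$. Given the past and $c_t$, the $t$-th factor still has mean at most $1$, so the new product has mean at most $1$. On the stated event it is at least $\rho^{-N}$. Apply Markov's inequality.
\end{proof}

\section{Homogeneous agents}\label{sec:homo}

\subsection{The mechanism: main stage}
With one type, we drop $\theta$ from the notation. Put
\[
V^*=\E_{\mathtt B}\max_aU_{\psi^*}(a),\qquad
\gap=V^*-\E_{\mathtt B}\,\tfrac1n\textstyle\sum_aU_{\psi^*}(a),\qquad
\alpha=n\cdot\gap/B .
\]
Non-degeneracy means $V^*>\Uout$. We may assume $\gap>0$, since otherwise every policy is BIR. Let $\bar\psi$ consist of the empirical outcome distributions of the warm-up stage, and let $\hat a$ maximize $U_{\bar\psi}$.

\begin{theorem}\label{thm:homo}
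Assume non-degeneracy. In each round of the main stage, play a uniformly random arm with probability $\varepsilon=n/(2B)$, and play $\hat a$ otherwise. Then:
\begin{itemize}
\item[(a)] $\err\le 2B/M$ against every adversary.
\item[(b)] If $\Pr_{\mathtt B}[\EN]=1$ for $N=32\alpha^{-2}\log(8n/\alpha)$, the mechanism is BIR on the main stage.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is \eqref{eq:IPS} with $p_t(a)\ge1/(2B)$. For (b), note that a policy which always gives each arm probability at least $1/\beta$ is a mixture with weight $n/\beta$ on the uniform distribution. If it is BIR, then
\begin{equation}\label{eq:slack}
\Uout\le V^*-n\cdot\gap/\beta .
\end{equation}
Taking $\beta=B$ gives $\Uout\le V^*-\alpha$. The mechanism has value at least $V^*-\alpha/2-L$, where $L=V^*-\E_{\mathtt B}U_{\psi^*}(\hat a)$. So it suffices to show $L\le\alpha/2$.

Let $\delta=\alpha/8$, and fix a state $\psi$, an arm $a$ and a sign. Use Lemma~\ref{lm:chernoff} with
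\[
g_a(\omega)=\exp\big(4\delta\,[\pm(u(\omega)-U_\psi(a))-\delta]\big)
\]
and $g\equiv1$ for the other arms. Hoeffding's lemma allows $\rho=e^{-2\delta^2}$. Hence $\pm(U_{\bar\psi}(a)-U_\psi(a))\ge\delta$ has probability at most $\rho^N=\alpha/(8n)$. Outside these $2n$ events, $\hat a$ is within $2\delta$ of the best arm. Thus $L\le2\delta+\alpha/4=\alpha/2$.
\end{proof}

\subsection{Lower bound}
Types add no difficulty here, so we allow an arbitrary $\Theta$.

\begin{theorem}\label{thm:LB}
Let $S$ be an interval of $m\ge1$ rounds in the main stage. Suppose a mechanism is BIR, BIC and non-data-adaptive over $S$. Then, whatever its estimator, some adversary forces
\[
\err\ge\frac{m\,\min(m,B)}{64M^2}.
\]
In particular, $\err\ge \frac{c^2}{64}\cdot\frac BT$ whenever $m\ge cT$ and $T\ge B$.\footnote{The horizon condition of \citet{LS} is printed as $T\ge\Omega(B^{-2})$. The last step of their proof uses $T\ge\Omega(B^2)$, which we take to be intended. Since $\err\le1$, the condition $T\ge\Omega(B)$ cannot be weakened.}
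\end{theorem}

Define the \emph{averaged policy} of the mechanism over $S$ by
\[
\sigma(\psi,\theta)=\frac1m\sum_{t\in S}\E_{\mathtt B}\big[\pi_t(\theta)\mid\psi^*=\psi\big].
\]
It is state-aware. By linearity, $V_\sigma$ is the average of the $V_{\pi_t}$, so $\sigma$ is BIR and BIC.

\begin{lemma}[hidden coins]\label{lm:coins}
In the setting of Theorem~\ref{thm:LB}, fix $\psi\in\Psi$, an arm $a$, and a list of $m$ agents with prescribed types. Take any disjoint groups of these agents, such that all members of a group $G$ have the same type $\theta_G$. Some adversary that fills $S$ with the listed agents forces
\[
\err\ge\frac1{4M^2}\sum_G|G|^2\,\big(1-|G|\,\sigma_a(\psi,\theta_G)\big).
\]
\end{lemma}
\begin{proof}
Name two outcomes $0$ and $1$, and let $f$ be the indicator of outcome $1$. Before $S$, the adversary generates types and outcomes as the agents believe, in state $\psi$. During $S$, the listed agents arrive in a uniformly random order. Each group tosses an independent fair coin, which is the outcome of arm $a$ for all its members. All other outcomes in and after $S$ are $0$, and the types after $S$ are fixed arbitrarily.

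The policies for $S$ are chosen before $S$, so they have the same law as under $\Pr_\psi$ and are independent of the order. Each listed agent lands in a uniformly random round of $S$. An agent of type $\theta$ therefore receives arm $a$ with probability $\sigma_a(\psi,\theta)$. Call a group \emph{hidden} if none of its members receives arm $a$. By the union bound, $G$ is hidden with probability at least $1-|G|\,\sigma_a(\psi,\theta_G)$.

Condition on all randomness of the adversary and the mechanism except the coins. By non-adaptivity, this determines the arms played in $S$, and hence the hidden groups. Condition also on the coins of the other groups. Now the entire run is determined, including $\widehat f(a)$. The hidden coins remain independent and fair, and the coin of $G$ enters $\bar f(a)$ with weight $|G|/M$. So the conditional mean squared error is at least the conditional variance of $\bar f(a)$, which is $\sum_{G\text{ hidden}}|G|^2/(4M^2)$. Take expectations.
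\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
By \eqref{eq:B}, some $\psi,a,\theta$ satisfy $\sigma_a(\psi,\theta)\le1/B$. List $m$ agents of type $\theta$, and form $\lfloor m/b\rfloor$ groups of size $b=\min(m,\lfloor B/2\rfloor)$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, we have $b\ge\min(m,B)/4$ and $\lfloor m/b\rfloor\ge m/(2b)$. Lemma~\ref{lm:coins} gives
\[
\err\ge\frac1{4M^2}\cdot\frac m{2b}\cdot b^2\cdot\frac12=\frac{mb}{16M^2}\ge\frac{m\,\min(m,B)}{64M^2}.\qedhere
\]
\end{proof}

\section{Heterogeneous agents}\label{sec:hetero}

\subsection{Results}
Theorem~\ref{thm:LB} already covers this case, so only the positive result remains. Let $\hat\psi\in\Psi$ maximize the warm-up likelihood $\prod_{t\le T_0}\psi_{c_t}(\omega_t)$. Fix $\rho\in(0,1)$ such that, for any distinct $\psi,\psi'\in\Psi$, some cell $c$ and some $s\in(0,1)$ satisfy
\begin{equation}\label{eq:rho}
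\sum_\omega\psi_c(\omega)^{1-s}\,\psi'_c(\omega)^s\le\rho .
\end{equation}
Such a $\rho$ exists. By the weighted arithmetic-geometric mean inequality, this sum is always at most $1$, and it is less than $1$ when $\psi_c\ne\psi'_c$.

\begin{theorem}\label{thm:hetero}
Let $\sigma$ and $\tau$ be state-aware policies, where $\sigma$ is BIR and BIC and $\tau$ has margin $\eta>0$. In each round of the main stage, use the policy $\frac12\sigma(\hat\psi,\cdot)+\frac12\tau(\hat\psi,\cdot)$. Then:
\begin{itemize}
\item[(a)] $\err\le\frac2M\max_{\psi,a,\theta}1/\sigma_a(\psi,\theta)$ against every adversary.
\item[(b)] If $\Pr_{\mathtt B}[\EN]\ge1-\eta/8$ for $N=\log(8|\Psi|/\eta)/\log(1/\rho)$, the mechanism is BIR and BIC on the main stage.
\end{itemize}
\end{theorem}

For a non-degenerate instance, let $\tau$ be the best-arm policy and let $\sigma$ attain \eqref{eq:B}. This is the mechanism of \citet{LS}, and (a) reads $\err\le2B/M$. Other choices of $\sigma$ and $\tau$ give their extension to approximately optimal policies.

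\subsection{Proof of the positive result}
\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
Part (a) is \eqref{eq:IPS} with $p_t(a)\ge\frac12\sigma_a(\hat\psi,\theta_t)$. For (b), fix distinct states $\psi,\psi'$ and take $s$ from \eqref{eq:rho}. Use Lemma~\ref{lm:chernoff} with $g_c=(\psi'_c/\psi_c)^s$, set to $0$ off the support of $\psi_c$. The mean of $g_c$ is the sum in \eqref{eq:rho}. If $\hat\psi=\psi'$, then the product of the $g_{c_t}(\omega_t)$ is at least $1$, almost surely under $\Pr_\psi$. Hence $\Pr_\psi[\EN\text{ and }\hat\psi=\psi']\le\rho^N$, and
\[
\Pr\nolimits_{\mathtt B}[\hat\psi\ne\psi^*]\le\eta/8+|\Psi|\rho^N=\eta/4 .
\]
The state-aware policy $\frac12\sigma+\frac12\tau$ has margin $\eta/2$. Feeding it $\hat\psi$ in place of $\psi^*$ changes each value $V(\theta,\theta')$ by at most $\eta/4$. So it remains BIC, and it remains BIR with $\eta/4$ to spare.
\end{proof}

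This completes the proof of the main theorem.

\subsection{More details on the warm-up stage}

\begin{remark}[explicit size]\label{rem:size}
\citet{LS} assume that all $\psi_c$ have full support, and express $N$ through a parameter $R$. For two distinct states, let $K$ be their smallest positive KL divergence over the cells. Let $\ell$ be the largest deviation of a log-likelihood ratio from its mean. Then $R$ is the minimum of $(K/\ell)^2$ over pairs of states.

We may take $\rho=e^{-R/2}$. Indeed, put $Z=\log(\psi_c/\psi'_c)$ for the cell attaining $K$. The sum in \eqref{eq:rho} is $\E\,e^{-sZ}\le e^{-sK+s^2\ell^2/2}$ by Hoeffding's lemma, which is at most $e^{-R/2}<1$ for $s=K/\ell^2$. This $s$ lies in $(0,1)$, since the sum is convex in $s$ and equals $1$ at $s=0,1$.

Thus $N=\frac2R\log\frac{8|\Psi|}\eta$ suffices. As $Z$ takes a negative value, $R<1$. So our $N$ exceeds their $1+\frac1{2R}\log\frac{4|\Psi|}{\eta R}$ by at most a constant factor. Their leading constant comes from using range $\ell$ instead of $2\ell$ in Azuma's inequality, and it cannot be kept.\footnote{Take one type, two arms, and two equally likely states with Bernoulli utilities of means $(0.6,0.4)$ and $(0.4,0.6)$. Let $\Uout=0.6-\eta$ with $\eta\to0$. Then $R=1/36$, and their formula gives $N\sim18\log(1/\eta)$. With $N$ samples per arm, every rule picks the worse arm with probability at least $\Pr[\mathrm{Bin}(2N,0.6)<N]=0.96^{N+o(N)}$, which exceeds $\eta^{3/4}$ for small $\eta$. BIR requires this probability to be at most $5\eta$.}
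\end{remark}

\begin{remark}[truthfulness for free]\label{rem:free}
If any mechanism will do, the homogeneous proof handles heterogeneous agents too, assuming only $B<\infty$. Explore uniformly with probability $n/(2B)$. Otherwise, play the arm with the largest posterior mean utility for the reported type, given the warm-up data. This has $\err\le2B/M$. It is BIC because exploration ignores the report and a truthful report selects the agent's posterior-best arm.

For BIR, apply the proof of Theorem~\ref{thm:homo} to each type with a positive gap, with $\alpha$ the smallest of their values $n\cdot\gap/B$. Take $N=32\alpha^{-2}\log(16n/\alpha)$ and require $\Pr_{\mathtt B}[\EN]\ge1-\alpha/8$. The empirically best arm then has $L\le\alpha/4+\alpha/8+\alpha/8$, and the posterior-best arm does no worse.
\end{remark}

\section{Heterogeneous agents with estimated type frequencies}\label{sec:freq}

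\subsection{Results}
Assume non-degeneracy. For a distribution $F$ on types, define
\[
W(\sigma,F)=\max_{\psi,a}\sum_{\theta:\,F(\theta)>0}\frac{F(\theta)}{\sigma_a(\psi,\theta)},
\qquad B(F)=\min_{\text{BIR, BIC, state-aware }\sigma}W(\sigma,F).
\]
Let $\sigma^F$ attain the minimum, and put $C(F)=\max_{\psi,a,\theta}1/\sigma^F_a(\psi,\theta)$. Since $\sum_a1/\sigma_a\ge n^2$, we have $B(F)\ge n\ge2$. An adversary \emph{has frequencies} $F$ if exactly $MF(\theta)$ main-stage agents have type $\theta$, for each $\theta$.

\begin{theorem}\label{thm:freqUB}
Given an estimate $\widetilde F$, run the mechanism of Theorem~\ref{thm:hetero} with $\sigma=\sigma^{\widetilde F}$. Part (b) of that theorem applies, and against every adversary with frequencies $F$,
\[
\err\le\frac2M\Big(B(F)+\big(C(F)+C(\widetilde F)\big)\,\|F-\widetilde F\|_1\Big),
\]
with the convention $\infty\cdot0=0$.
\end{theorem}

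\begin{theorem}\label{thm:freqLB}
Let all $MF(\theta)$ be integers, and let $\varphi$ be the smallest positive $F(\theta)$. Suppose a mechanism is BIR, BIC and non-data-adaptive over the main stage. Then some adversary with frequencies $F$ forces
\[
\err\ge\min\Big(\frac{B(F)}{64M},\,\frac{\varphi^2}8\Big).
\]
\end{theorem}

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:freqUB}]
By \eqref{eq:IPS}, $\err\le\frac2MW(\sigma^{\widetilde F},F)$. With $d=\|F-\widetilde F\|_1$,
\[
W(\sigma^{\widetilde F},F)\le W(\sigma^{\widetilde F},\widetilde F)+C(\widetilde F)d
\le W(\sigma^F,\widetilde F)+C(\widetilde F)d
\le B(F)+C(F)d+C(\widetilde F)d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freqLB}]
Let $\sigma$ be the averaged policy over the main stage. Choose $\psi,a$ such that the numbers $q_\theta=\sigma_a(\psi,\theta)$ satisfy $\sum_\theta F(\theta)/q_\theta\ge B(F)$, where $\theta$ ranges over the support of $F$. List $m_\theta=MF(\theta)$ agents of each type. If $m_\theta q_\theta\le1/2$ for some $\theta$, put all agents of that type in one group. Lemma~\ref{lm:coins} then gives $\err\ge\varphi^2/8$.

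Otherwise, let $b_\theta\in[1,m_\theta]$ be an integer within $1/2$ of $1/(2q_\theta)$. Groups of size $b_\theta$ cover at least half of the agents of type $\theta$, and
\[
b_\theta(1-b_\theta q_\theta)=\frac1{4q_\theta}-q_\theta\Big(b_\theta-\frac1{2q_\theta}\Big)^2\ge\frac14\Big(\frac1{q_\theta}-1\Big)\ge0 .
\]
By Lemma~\ref{lm:coins},
\[
\err\ge\frac1{4M^2}\sum_\theta\frac{m_\theta}2\cdot\frac14\Big(\frac1{q_\theta}-1\Big)\ge\frac{B(F)-1}{32M}\ge\frac{B(F)}{64M}.\qedhere
\]
\end{proof}

\begin{remark}[scope]\label{rem:scope}
The proof in Appendix~C of \citet{LS} also assumes non-adaptivity over the whole main stage, and it needs $M=\Omega(B(F)^2/\varphi^2)$. Their statement asks only for non-adaptivity over some long interval. For mechanisms that are BIR and BIC on the main stage, that is not enough.

Take one private type and two public types that the agents consider equally likely. Let $F$ be concentrated on one type $\theta$. Modify the mechanism of Theorem~\ref{thm:hetero} to switch to uniform sampling if the first $k=\lceil\log_2(4/\eta)\rceil$ main-stage agents all have type $\theta$. The agents give this event probability at most $\eta/4$, so BIR survives. The mechanism is non-data-adaptive over the last $M-k$ rounds. By \eqref{eq:IPS}, its error against frequencies $F$ is at most $(n+o(1))/M$ as $M\to\infty$. Yet by \eqref{eq:slack}, $B(F)/n$ is arbitrarily large when $\gap$ is fixed and positive and $\Uout(\theta)$ is close to $V^*$.
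\end{remark}

\section{Conclusions and open questions}

The lower bounds in all three variants of the model come from the variance of coins that the trial never sees. The positive results need only the variance of inverse-propensity scoring and Markov's inequality.

Two questions remain. First, what is the optimal constant? When the main stage is non-data-adaptive and $M\ge B$, our bounds place the optimal $M\cdot\err/B$ between $1/64$ and $2$, given enough warm-up data. Second, what is the optimal error of fully adaptive mechanisms? Such a mechanism may notice that the outcomes contradict the agents' beliefs and then sample differently, so Lemma~\ref{lm:coins} does not apply to it.

\begin{thebibliography}{99}

\bibitem[Aronow and Lopatto(2026)]{AL}
P.~M. Aronow and P.~Lopatto. Minimax unbiased estimation for finite populations with bounded outcomes. arXiv:2605.20572, 2026.

\bibitem[Chernoff(1952)]{Chernoff}
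H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics}, 23:493--507, 1952.

\bibitem[Devroye et~al.(1996)]{DGL}
L.~Devroye, L.~Gy\"orfi, and G.~Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}. Springer, 1996.

\bibitem[Ehrenfeucht et~al.(1989)]{EHKV}
A.~Ehrenfeucht, D.~Haussler, M.~Kearns, and L.~Valiant. A general lower bound on the number of examples needed for learning. \emph{Information and Computation}, 82:247--261, 1989.

\bibitem[Hoeffding(1963)]{Hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Horvitz and Thompson(1952)]{HT}
D.~G. Horvitz and D.~J. Thompson. A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association}, 47:663--685, 1952.

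\bibitem[Kandiros et~al.(2026)]{KHS}
V.~Kandiros, C.~Harshaw, and F.~S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909, 2026.

\bibitem[Karwa and Airoldi(2026)]{KA}
V.~Karwa and E.~M. Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560, 2026.

\bibitem[Kremer et~al.(2014)]{KMP}
I.~Kremer, Y.~Mansour, and M.~Perry. Implementing the ``wisdom of the crowd''. \emph{Journal of Political Economy}, 122:988--1012, 2014.

\bibitem[Li and Slivkins(2022)]{LS}
Y.~Li and A.~Slivkins. Exploration and incentivized participation in randomized trials. arXiv:2202.06191, 2022. References are to the version of January 2026.

\bibitem[Mansour et~al.(2015)]{MSS}
Y.~Mansour, A.~Slivkins, and V.~Syrgkanis. Bayesian incentive-compatible bandit exploration. In \emph{ACM Conference on Economics and Computation}, 2015. arXiv:1502.04147.

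\bibitem[Sudijono et~al.(2026)]{SDT}
T.~Sudijono, E.~Dobriban, and E.~Tchetgen Tchetgen. Sharp minimax theory for randomized experiments. arXiv:2608.13822, 2026.

\end{thebibliography}
\end{document}
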